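\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\db}{\overline{\partial}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\sf\alph*)},leftmargin=*,itemsep=3pt}

\begin{document}
\title{Subscalar generalized Ces\`aro operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analytic function $g$ on the unit disc induces the generalized Ces\`aro
operator $C_gf(z)=\frac1z\int_0^zf(\zeta)g'(\zeta)\,d\zeta$. The classical
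Ces\`aro operator is subnormal on $H^2$, and for rational $g'$ the bounded
operators $C_g$ are known to have decomposable extensions on Hardy and Bergman
spaces. We determine which of them have an extension with a $C^\infty$
functional calculus. The answer is the same on Hardy, weighted Bergman, weighted
Dirichlet and $\ell^p$ spaces: the argument of $g'$ must be non-increasing along
the unit circle, and must not be constant on a whole arc joining two poles. The
proof rests on a criterion which holds for every Banach space operator.
\end{abstract}
\maketitle

\section{Introduction}

We write $\H(\D)$ for the analytic functions on the unit disc $\D$, and $\T$ for
the unit circle. For $\alpha>-1$, let $A^p_\alpha$ be the Bergman space
$\H(\D)\cap L^p((1-|z|^2)^\alpha dA)$, and let $A^p_{-1}$ be the Hardy space
$H^p$. Let $\ell^p_\beta$ be the space of functions $f=\sum\widehat f(n)z^n$ such
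that $\{(n+1)^{-\beta}\widehat f(n)\}\in\ell^p$. In this paper $X$ is any of the
Banach spaces
\begin{equation}\label{eq:spaces}
A^p_\alpha\quad(1\le p<\infty,\ \alpha\ge-1),\qquad
\ell^p_\beta\quad(1\le p\le\infty,\ \beta>\tfrac1p-1).
\end{equation}
The second family contains $\ell^p$, $1<p\le\infty$, and the weighted Dirichlet
spaces $\ell^2_\beta$, $-\frac12<\beta<0$. Each $g\in\H(\D)$ induces the operators
\[
T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\qquad C_gf(z)=\frac1z\,T_gf(z),
\]
and the choice $g'(z)=1/(1-z)$ makes $C_g$ the classical Ces\`aro operator
$\mathcal C$.

Kriete and Trutt \cite{KT} proved that $\mathcal C$ is subnormal on $H^2$. On
Banach spaces there are two standard substitutes for subnormality, see \cite{LN}.
An operator $S$ is \emph{generalized scalar} if there is a continuous unital
homomorphism from $C^\infty(\C)$ to the bounded operators which sends the
coordinate function to $S$. An operator is \emph{subscalar} if it is similar to
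the restriction of a generalized scalar operator to a closed invariant subspace.
It is \emph{subdecomposable} if the extension is only required to be
decomposable. Subnormal operators are subscalar, and by a theorem of Putinar
\cite{Pu} so are hyponormal ones.

The weaker of these two properties has been studied in detail. Miller, Miller
and Smith \cite{MMS} showed that $\mathcal C$ is subdecomposable on $H^p$,
$1<p<\infty$, and this was extended to Bergman spaces, weighted Dirichlet spaces
and $H^1$ in \cite{MM,Da,Pe}. After the work of Young \cite{Yo} on rational
symbols, Albrecht, Miller and Neumann \cite{AMN} and Aleman and Persson \cite{AP}
proved that $C_g$ is subdecomposable whenever the symbol is essentially rational.
See \cite{GG} for recent work on the local spectra of $\mathcal C$. Smooth
extensions and the classical operator on $H^p$ are the subject of a memoir by
Didas \cite{Di}. We have not had access to it, and we claim no priority for that
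particular operator on $H^p$.

Our purpose is to decide which of the operators $C_g$ have the stronger
property. As far as we know, this has been open even on $H^2$. The difficulty is
at the point $0$ of the spectrum. Subdecomposability is tested with analytic
vector-valued functions, for which the maximum principle makes a single point
irrelevant. Subscalarity is tested with smooth functions, and it depends on the
size of the resolvent near $0$.

Let $\RR$ be the class of non-constant $g\in\H(\D)$ such that $g'$ extends
meromorphically to a neighbourhood of $\overline\D$, with at most simple poles.
These symbols belong to $BMOA$, so $C_g$ is bounded on $A^p_\alpha$
\cite{AS1,AS2}. Conversely, if $g'\not\equiv0$ is rational and $C_g$ is bounded on
$A^p_\alpha$, then $g$ is a Bloch function and hence $g\in\RR$. We say that an
operator $T$ has a \emph{polynomial lower bound} if there is a non-zero
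polynomial $P$ in two variables such that
\begin{equation}\label{eq:lower}
|P(\lambda,\overline\lambda)|\,\|x\|\le\|(\lambda-T)x\|
\end{equation}
for all vectors $x$ and all $\lambda$ in a neighbourhood of the spectrum of $T$.

\begin{theorem}\label{thm:main}
Let $g\in\RR$ and let $X$ be one of the spaces \eqref{eq:spaces}. The following
are equivalent:
\begin{enumerate}
\item $C_g$ is subscalar on $X$.
\item $C_g$ has a polynomial lower bound on $X$.
\item At every $z\in\T$ which is not a zero or a pole of $g'$,
\begin{equation}\label{eq:concave}
\Re\frac{zg''(z)}{g'(z)}\le0,
\end{equation}
and there is no open arc of $\T$, joining two different poles, on which $g'$ is
finite, non-zero and of constant argument.
\end{enumerate}
\end{theorem}

In particular, the answer does not depend on $X$. The left side of
\eqref{eq:concave} is the derivative of $\arg g'(e^{i\theta})$. By analyticity,
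the second requirement in {\sf c)} matters only when this derivative vanishes
identically. The implication from {\sf b)} to {\sf a)} is a general fact.

\begin{theorem}\label{thm:criterion}
Every bounded operator on a complex Banach space which has a polynomial lower
bound is subscalar.
\end{theorem}

Badea and M\"uller \cite{BM}, answering a variant of a problem in \cite{LN},
constructed an operator which satisfies \eqref{eq:lower} with a multiple of a
power of $1-|\lambda|^2$, but has no generalized scalar extension with spectrum in
$\T$. By Theorem~\ref{thm:criterion}, such an operator is nevertheless subscalar.

Theorem~\ref{thm:criterion} is proved by commuting $P$ with $\db$ until only its
leading coefficient is left. The use of $\db$ in this setting goes back to
\cite{Pu}, and iterated commutators isolate a leading coefficient in a similar way
in \cite[\S4.1]{ACFPP}. To obtain the lower bound for $C_g$ we apply Jack's lemma
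\cite{Ja} to the resolvent equation. It locates the maximum of a solution, and
\eqref{eq:concave} then prevents this maximum from being large. When {\sf c)} fails
we construct exponentially accurate approximate eigenvectors. They are analogous
to the quasimodes of non-selfadjoint semiclassical operators, see \cite{DSZ}.

The next result shows how sensitive the property is to the symbol. For $d\in\C$,
let $\mathcal C_d$ be obtained by multiplying the diagonal of the Ces\`aro matrix by
$d$, that is,
\[
\widehat{\mathcal C_df}(n)=
\frac{\widehat f(0)+\dots+\widehat f(n-1)+d\,\widehat f(n)}{n+1}.
\]

\begin{corollary}\label{cor:examples}
Let $X$ be one of the spaces \eqref{eq:spaces}. Then:
\begin{enumerate}
\item $\mathcal C_d$ is subscalar on $X$ if and only if $\Re d\ge\frac12$. In
particular, the classical Ces\`aro operator is subscalar on $X$.
\item If $g$ is analytic near $\overline\D$, then $C_g$ is subscalar on $X$ if and
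only if $g'$ is constant.
\item If $g'(z)=1/(1-z^n)$, $n\in\N$, then $C_g$ is subscalar on $X$, while $T_g$
is subscalar on $X$ if and only if $n\ge3$.
\end{enumerate}
\end{corollary}

We do not treat arbitrary symbols in $BMOA$ or in the Bloch space.

Section~\ref{sec:criterion} contains the proof of Theorem~\ref{thm:criterion}. In
Section~\ref{sec:space} we show that a power of the operator factors through a
space which only records growth at the poles. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}, and Corollary~\ref{cor:examples} in
Section~\ref{sec:examples}.

The notation $U\lesssim V$ stands for $U\le CV$, and $U\simeq V$ for
$U\lesssim V\lesssim U$. From Section~\ref{sec:space} on, the implicit constants
and the positive constants $c,C$ may depend on $g$ and $X$. Area measure $dA$ is
not normalized.

\section{Polynomial lower bounds}\label{sec:criterion}

Let $E$ be a complex Banach space. We give $C^\infty(\C,E)$ the topology of locally
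uniform convergence of all derivatives.

\begin{theorem}[Eschmeier and Putinar \cite{EP}]\label{thm:EP}
A bounded operator $T$ on $E$ is subscalar if and only if, for every sequence
$\{u_k\}$ in $C^\infty(\C,E)$, the convergence $(\lambda-T)u_k(\lambda)\to0$ in
$C^\infty(\C,E)$ implies that $u_k\to0$ in $C^\infty(\C,E)$.
\end{theorem}

\begin{lemma}\label{lem:fourier}
Let $d\ge0$ be an integer and let $w_k\in C^\infty(\C,E)$ have compact supports.
Assume that for each $l\ge0$ we can write
$\db^{\,l}w_k=\sum_{j=0}^d\db^{\,j}f_{j,k,l}$, where the $f_{j,k,l}$ are smooth and
compactly supported, and $\int\|f_{j,k,l}\|\,dA\to0$ as $k\to\infty$. Then
$w_k\to0$ in $C^\infty(\C,E)$.
\end{lemma}

\begin{proof}
The symbol of $\db$ has modulus $|\xi|/2$. Hence the Fourier transforms satisfy
$|\xi|^l\|\mathcal Fw_k(\xi)\|\le\varepsilon_{k,l}(1+|\xi|)^d$, where
$\varepsilon_{k,l}\to0$ as $k\to\infty$. Since $l\ge0$ is arbitrary, the inversion
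formula shows that each derivative of $w_k$ tends to $0$ uniformly.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:criterion}]
The resolvent of $T$ is locally bounded off the spectrum, so \eqref{eq:lower} holds
up to a constant on every compact set. Assume that $(\lambda-T)u_k\to0$ in
$C^\infty(\C,E)$. After multiplying by a cut-off function, we may assume that all
the $u_k$ are supported in one disc. Since $\db$ commutes with $\lambda-T$, we get
\begin{equation}\label{eq:Pu}
P\,\db^{\,j}u_k\to0\quad\text{uniformly, for each }j\ge0.
\end{equation}
Let $d$ be the degree of $P$ in $\overline\lambda$. Then $Q=\db^{\,d}P$ is a non-zero
analytic polynomial. The $d$-fold commutator of $\db$ with multiplication by $P$ is
multiplication by $Q$. We expand this commutator and apply it to $\db^{\,l}u_k$:
\[
\db^{\,l}(Qu_k)=Q\,\db^{\,l}u_k
=\sum_{j=0}^d(-1)^j\binom dj\db^{\,d-j}\bigl(P\,\db^{\,j+l}u_k\bigr).
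\]
By \eqref{eq:Pu} and Lemma~\ref{lem:fourier}, $Qu_k\to0$ in $C^\infty(\C,E)$.

It remains to remove the linear factors of $Q$ one at a time. Suppose that smooth
functions $w_k$, supported in one disc, satisfy $(\lambda-\lambda_0)w_k\to0$ in
$C^\infty(\C,E)$. Then
\[
\|\db^{\,l}w_k\|=|\lambda-\lambda_0|^{-1}
\bigl\|\db^{\,l}\bigl((\lambda-\lambda_0)w_k\bigr)\bigr\|\to0
\quad\text{in }L^1(dA),
\]
so $w_k\to0$ by Lemma~\ref{lem:fourier}. Thus $u_k\to0$, and Theorem~\ref{thm:EP}
applies.
\end{proof}

\section{A space adapted to the poles of the symbol}\label{sec:space}

Fix $g\in\RR$ and a space $X$ in \eqref{eq:spaces}. Put $q=g'$, let $B$ be the
finite, possibly empty, set of poles of $q$ on $\T$, and let
\[
\delta(z)=\min\{1,\operatorname{dist}(z,B)\}.
\]
Then $|q|\lesssim1/\delta$ on $\overline\D\setminus B$. Multiplication by $z$ maps $X$
isomorphically onto $X_0=\{F\in X:F(0)=0\}$ and transforms $C_g$ into
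\begin{equation}\label{eq:T}
TF(z)=\int_0^zF(\zeta)q(\zeta)\,\frac{d\zeta}\zeta.
\end{equation}
We work with $T$ from now on. Define $\gamma>0$ by
\[
\gamma=\frac{\alpha+2}p\quad\text{if }X=A^p_\alpha,\qquad
\gamma=\beta+1-\frac1p\quad\text{if }X=\ell^p_\beta.
\]
For $k\ge0$ let $R_k=\{z\in\D:2^{-k-1}<\delta(z)\le2^{-k}\}$, and let
$h(z)=(1-|z|)/\delta(z)$, so that $0<h\le1$ on $\D$. For $m\ge0$, let $Y_m$ be the
space of $F\in\H(\D)$ with $F(0)=0$ for which the sequence
\[
F_{k,m}=2^{-k\gamma}\sup_{R_k}h^m|F|\qquad(k\ge0)
\]
belongs to $\ell^p$, with the corresponding norm. The supremum over an empty set
is $0$. Finally, let $Y$ be the closed subspace of $Y_0$ formed by the functions
which extend continuously to $\overline\D\setminus B$. Each $F\in Y$ satisfies
$|F|\lesssim\delta^{-\gamma}\|F\|_Y$.

\begin{proposition}\label{prop:factor}
The operator $T$ is bounded on $X_0$ and on $Y$. Moreover, $T:Y\to X_0$ is bounded,
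and $T^N:X_0\to Y$ is bounded for some $N\in\N$.
\end{proposition}

We need two lemmas.

\begin{lemma}\label{lem:smoothing}
$T$ is bounded from $Y_m$ to $Y_{m-1}$ if $m>1$, from $Y_m$ to $Y_0$ if $0\le m<1$,
and from $Y_0$ to $Y$.
\end{lemma}

\begin{proof}
For $\zeta,b\in\T$ we have $|t\zeta-b|^2=(1-t)^2+t|\zeta-b|^2$, and so
\begin{equation}\label{eq:radius}
\delta(t\zeta)\simeq\delta(\zeta)+1-t\qquad(\zeta\in\T,\ 0\le t\le1).
\end{equation}
Let $z\in R_k$. By \eqref{eq:radius}, $\delta\gtrsim\delta(z)$ and $h\gtrsim h(z)$ on
the segment $[0,z]$. In particular, this segment meets $R_l$ only if $l\le k+C$. On
its part in $R_l$ we have $|q|\lesssim2^l$, and we integrate in the variable
$u=2^l(1-|\zeta|)\simeq h(\zeta)$. The factor $1/\zeta$ in \eqref{eq:T} is absorbed
by the Schwarz lemma on $\{|\zeta|<\frac12\}\subset R_0$. This gives
\[
2^{-k\gamma}|TF(z)|\lesssim\int_{ch(z)}^1u^{-m}\,du
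\sum_{l\le k+C}2^{(l-k)\gamma}F_{l,m}.
\]
Since $\gamma>0$, Young's inequality yields the first two assertions. If $F\in Y_0$,
then $(TF)'$ is bounded near each point of $\T\setminus B$, so $TF\in Y$.
\end{proof}

\begin{lemma}\label{lem:embedding}
$X_0$ is continuously contained in $Y_m$ for $m\ge\gamma+1$.
\end{lemma}

\begin{proof}
Let $X=A^p_\alpha$. On $R_k$ we have $2^{-k\gamma}h^\gamma\simeq(1-|z|)^\gamma$, so it
is enough to prove that, for any choice of points $z_k\in R_k$,
\begin{equation}\label{eq:points}
\sum_k(1-|z_k|)^{\alpha+2}|F(z_k)|^p\lesssim\|F\|_X^p.
\end{equation}
If $\alpha>-1$, this follows from the subharmonicity of $|F|^p$ on the discs
$\{|z-z_k|<(1-|z_k|)/2\}\subset R_{k-1}\cup R_k\cup R_{k+1}$. If $\alpha=-1$, consider a
Carleson box of side $t$. The indices with $2^{-k}\le8t$ contribute at most $16t$
to $\sum(1-|z_k|)$. Since $\delta$ is Lipschitz, only a bounded number of the other
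points lie in the box, and each contributes at most $t$. Thus \eqref{eq:points}
follows from Carleson's embedding theorem \cite[Thm.~9.3]{Du}.

Now let $X=\ell^p_\beta$, and put
\begin{equation}\label{eq:blocks}
x_i=2^{-i\gamma}\sum_{2^i\le n<2^{i+1}}|\widehat F(n)|,\qquad
y_l=\sum_{i\ge0}2^{(i-l)\gamma}\exp(-2^{i-l})\,x_i.
\end{equation}
The inequalities of Young and H\"older give
$\|y\|_{\ell^p}\lesssim\|x\|_{\ell^p}\lesssim\|F\|_X$. For $z\in R_k$, let $l$ be the
least integer with $2^{-l}\le1-|z|$. Then $l\ge k$, $h(z)\simeq2^{k-l}$ and
$|F(z)|\le2^{l\gamma}y_l$. Therefore $F_{k,\gamma+1}\lesssim\sum_{l\ge k}2^{k-l}y_l$, and
Young's inequality applies again.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:factor}]
Take a non-integer $m\ge\gamma+1$. The two lemmas show that $T$ is bounded on $Y$ and
that a power of $T$ maps $X_0$ boundedly into $Y$.

Every circle centred at $0$ meets $R_k$ in a set of length $\lesssim2^{-k}$, and
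$1-|z|\le2^{-k}$ on $R_k$. It follows that $Y\subset X_0$ continuously when
$X=A^p_\alpha$. In this case $T$ is bounded on $X_0$ because $g\in BMOA$
\cite{AS1,AS2}.

Let $X=\ell^p_\beta$ and $2^i\le n<2^{i+1}$. We have
$\widehat{TF}(n)=\widehat{Fq}(n)/n$. For $F\in Y$, Cauchy's formula on
$|z|=1-2^{-i-1}$ gives
\[
|\widehat{TF}(n)|\lesssim2^{-i}\sum_{k\le i+1}2^{k\gamma}F_{k,0}.
\]
So the $i$-th dyadic block of $TF$ has norm
$\lesssim\sum_{k\le i+1}2^{(k-i)\gamma}F_{k,0}$, and $\|TF\|_X\lesssim\|F\|_Y$. Since the
Taylor coefficients of $q$ are bounded, the same estimate holds for $F\in X_0$ with
$F_{k,0}$ replaced by the numbers $x_k$ in \eqref{eq:blocks}. Hence $T$ is bounded on
$X_0$.
\end{proof}

\section{Main results}\label{sec:main}

We keep the notation of Section~\ref{sec:space}, and put
\[
a=q(0),\qquad c_b=\lim_{z\to b}(1-\overline bz)q(z)\ne0\qquad(b\in B).
\]
Let $\omega$ be a primitive of $q(z)/z$, in general multivalued. Along a path in
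$\overline\D\setminus(B\cup\{0\})$ we always use a continuous branch of $\omega$.

\subsection{The resolvent equation}
Let $\Lambda(s)=\Im(as)$ if $a\ne0$, let $\Lambda(s)=1$ if $a=0$, and set
\[
\Pi(s)=\Lambda(s)\prod_{b\in B}\bigl(\Re(sc_b)-\gamma\bigr).
\]
This is a non-zero polynomial in $s$ and $\overline s$.

\begin{proposition}\label{prop:estimate}
If condition {\sf c)} of Theorem~\ref{thm:main} holds, there is $L>0$ such that
\[
|\Pi(s)|\,\|F\|_Y\lesssim(1+|s|)^L\,\|F-sTF\|_Y\qquad(s\in\C,\ F\in Y).
\]
\end{proposition}

In this subsection we assume {\sf c)}, and we write $G=F-sTF$ and $H=TF$. By
homogeneity it is enough to bound the left side by a multiple of $(1+|s|)^L$ under
the assumption $\|G\|_Y\le1$, which we now make. The function $H$ is of class $C^1$
on $\overline\D\setminus B$, and
\begin{equation}\label{eq:ode}
zH'=q\,(G+sH).
\end{equation}
Thus $d(e^{-s\omega}H)=e^{-s\omega}G\,d\omega$, and for a path $\Gamma$ from $z$ to $w$,
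\begin{equation}\label{eq:path}
H(z)=e^{s(\omega(z)-\omega(w))}H(w)
-\int_\Gamma e^{s(\omega(z)-\omega(\zeta))}G(\zeta)\,d\omega(\zeta).
\end{equation}

Fix an integer $\nu\ge\gamma+2$ and the weight
\[
\rho(z)=e^{Q(z)}\prod_{b\in B}(1-\overline bz)^\nu.
\]
Here $Q$ is a polynomial, chosen by Hermite interpolation so that $\rho'/\rho$
vanishes at each zero of $q$ on $\T$ with at least the same multiplicity. We take
$Q=0$ if there are no such zeros. Then $|\rho|\simeq\delta^\nu$ on $\overline\D$, and
$v=z\rho'/(\rho q)$ is analytic near $\T$.

For $b\in B$, the function $\tau_b(z)=(b-z)/(b+z)$ maps $\D$ onto the right
half-plane. Near $b$ we have $|\tau_b|\simeq\delta$ and
\begin{equation}\label{eq:local}
\frac{d\omega}{d\tau_b}=-\frac{c_b}{\tau_b}+O(1),\qquad
2\tau_bq=c_b+O(|\tau_b|),\qquad v=-\frac\nu{c_b}+O(|\tau_b|).
\end{equation}
Let $\varepsilon>0$ be a small constant depending only on $g$ and $X$, and put
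\[
r=\frac\varepsilon{1+|s|},\qquad\mu_b=\Re(sc_b),\qquad
E_b=\{z\in\overline\D:0<|\tau_b(z)|\le r\}.
\]
Let $K_s$ be the set of $z\in\overline\D$ with $|\tau_b(z)|\ge r$ for all $b\in B$, and
let $M_s=\max_{K_s}|H|$. Note that $\delta\gtrsim r$ on $K_s$. We first estimate $H$
near the poles.

\begin{lemma}\label{lem:ends}
\mbox{}
\begin{enumerate}
\item If $\mu_b\ge\gamma+1$, then $|H|\lesssim\delta^{-\gamma}$ on $E_b$.
\item If $\mu_b\ne\gamma$ for all $b\in B$, then
$\|H\|_Y\lesssim(1+M_s)\bigl(1+\sum_{b\in B}|\mu_b-\gamma|^{-1}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $b$. For $0<t\le r$, let $H^*(t)$ be the maximum of $t^\gamma|H|$ on
$\{|\tau_b|=t\}\cap\overline\D$, and define $G^*$ in the same way. The function $H^*$
is bounded. The norms of $G^*$ in $L^\infty$ and in $L^p((0,r),dt/t)$ are
$\lesssim1$.

We use \eqref{eq:path} along the curves $\arg\tau_b=\text{const}$ in $E_b$. Since
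$|s|r\le\varepsilon$, \eqref{eq:local} shows that on these curves
\[
\bigl|e^{s(\omega(z)-\omega(\zeta))}\bigr|\simeq
\Bigl|\frac{\tau_b(\zeta)}{\tau_b(z)}\Bigr|^{\mu_b},\qquad
|d\omega|\lesssim\frac{|d\tau_b|}{|\tau_b|}.
\]
If $\mu_b>\gamma$, we let $w\to b$. The first term in \eqref{eq:path} tends to $0$, and
\[
H^*(t)\lesssim\int_0^t\Bigl(\frac ut\Bigr)^{\mu_b-\gamma}G^*(u)\,\frac{du}u.
\]
This proves {\sf a)}. If $\mu_b<\gamma$, we take $|\tau_b(w)|=r$ and obtain
\[
H^*(t)\lesssim\Bigl(\frac tr\Bigr)^{\gamma-\mu_b}M_s
+\int_t^r\Bigl(\frac tu\Bigr)^{\gamma-\mu_b}G^*(u)\,\frac{du}u.
\]
With $\eta=\min\{1,|\mu_b-\gamma|\}$, in both cases $H^*\lesssim\Psi$, where
\[
\Psi(t)=\Bigl(\frac tr\Bigr)^\eta M_s
+\int_0^r\min\Bigl\{\frac ut,\frac tu\Bigr\}^\eta G^*(u)\,\frac{du}u.
\]
We have $\Psi(t)\simeq\Psi(t')$ when $t\simeq t'$. Hence the $\ell^p$ norm of
$\{2^{-k\gamma}\sup_{R_k\cap E_b}|H|\}$ is at most a multiple of the norm of $\Psi$ in
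$L^p((0,r),dt/t)$, which is $\lesssim(1+M_s)/\eta$ by Young's inequality. The
contribution of $K_s$ to $\|H\|_Y$ is $\lesssim M_s$, and {\sf b)} follows.
\end{proof}

The next lemma is the only place where condition {\sf c)} is used.

\begin{lemma}\label{lem:escape}
Assume that $q$ is not constant, and let $A>0$. There are $c,C>0$ with the
following property. Let $|s|\ge2$, and let $z\in\T$ satisfy
\[
\delta(z)\ge\frac1{A|s|},\qquad q(z)\ne0,\qquad|\arg(sq(z))|\le\frac A{|s|}.
\]
Then there is a path $\Gamma$ in $\overline\D\setminus(B\cup\{0\})$, from $z$ to a point
$w$, such that $\delta\ge c/|s|$ on $\Gamma$, $\int_\Gamma|d\omega|\le C\log|s|$, and
\begin{align*}
\Re s(\omega(\zeta)-\omega(z))&\ge-C\log|s|\qquad(\zeta\in\Gamma),\\
\Re s(\omega(w)-\omega(z))&\ge c|s|-C\log|s|.
\end{align*}
\end{lemma}

\begin{proof}
Let $Z$ be the set of zeros and poles of $q$ on $\T$, and let
$\kappa(\zeta)=-\Re(\zeta q'(\zeta)/q(\zeta))\ge0$ on $\T\setminus Z$. Since
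$\Re\frac\zeta{\zeta-\zeta_0}=\frac12$ for distinct $\zeta,\zeta_0\in\T$, the function
$\kappa$ extends real analytically to $\T$. So it vanishes identically or has
finitely many zeros.

Let $J$ be the component of $\T\setminus Z$ containing $z$. We move inside $J$ along
$\zeta(\theta)=ze^{\pm i\theta}$, $\theta\ge0$. Put $\vartheta=\arg(sq(z))$ and
$\varphi(\theta)=\int_0^\theta\kappa(\zeta(t))\,dt$. Then
$\arg(sq(\zeta(\theta)))=\vartheta\mp\varphi(\theta)$ and $d\omega=\pm iq\,d\theta$, so
\begin{equation}\label{eq:slope}
\frac d{d\theta}\Re\bigl(s\omega(\zeta(\theta))\bigr)
=|sq|\sin(\varphi\mp\vartheta)\ge|q|\,\bigl(|s|\sin\varphi-A\bigr).
\end{equation}

Suppose first that $\kappa\not\equiv0$. Fix $\theta_0>0$ such that
$\theta_0\max\kappa\le1$ and every component of $\T\setminus Z$ has length at least
$4\theta_0$. Let $\Gamma$ be the arc $0\le\theta\le\theta_0$, directed towards the
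farther end of $J$. If $Z$ is empty, either direction will do. On $\Gamma$ we have
\begin{equation}\label{eq:away}
\delta(\zeta(\theta))\gtrsim\theta+|s|^{-1},\qquad\text{and so}\qquad
\int|q|\,d\theta\lesssim\log|s|.
\end{equation}
Moreover, $0\le\varphi\le1$. For $\theta_0/2\le\theta\le\theta_0$, the point
$\zeta(\theta)$ is at angular distance at least $\theta_0/2$ from $Z$, so
$|q|\gtrsim1$. For these $\theta$ we also have $\varphi(\theta)\gtrsim1$, because the
integrals of $\kappa$ over the arcs of length $\theta_0/2$ have a positive minimum.
The conclusion follows by integrating \eqref{eq:slope}.

Now suppose that $\kappa\equiv0$, so that $q$ has constant argument on $J$. Then
$J\ne\T$, since $q$ is not constant. The two ends of $J$ cannot be the same pole,
because $\arg q$ jumps by $\pi$ at a simple pole. By {\sf c)}, they cannot be
different poles. Hence one of them is a zero $z_0$ of $q$, of order $m\ge1$, say.
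We go from $z$ to $z_0$ along $J$. On this arc \eqref{eq:away} holds, and
\eqref{eq:slope} holds with $\varphi=0$. Near $z_0$,
\[
\omega\bigl(z_0(1-te^{i\psi})\bigr)-\omega(z_0)
=a_0\,t^{m+1}e^{i(m+1)\psi}\bigl(1+O(t)\bigr),\qquad a_0\ne0.
\]
As $\psi$ runs over $[-\pi/3,\pi/3]$, the number $(m+1)\psi$ covers an interval of
length at least $4\pi/3$. So we can choose such a $\psi$ with
$|\arg(sa_0e^{i(m+1)\psi})|\le\pi/3$. We continue the path along the segment
$z_0(1-te^{i\psi})$, $0\le t\le t_0$, where $t_0$ is small and independent of $s$. On
this segment $\Re s(\omega-\omega(z_0))\ge c|s|t^{m+1}$, which finishes the proof.
\end{proof}

\begin{lemma}\label{lem:core}
There is $L>0$ such that $|\Lambda(s)|\,M_s\lesssim(1+|s|)^L$ for all $s\in\C$.
\end{lemma}

\begin{proof}
We may assume that $H\ne0$. The function $\Phi=\rho H$ is continuous on
$\overline\D$ and vanishes on $B\cup\{0\}$. Let $M=\max|\Phi|$, attained at
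$z\in\T\setminus B$. Note that $M_s\lesssim(1+|s|)^\nu M$. By Jack's lemma,
$z\Phi'(z)/\Phi(z)$ is a real number not less than $1$. Indeed, the tangential
derivative of $|\Phi|$ vanishes at $z$, and $|\Phi(tz)|\le tM$ by the Schwarz lemma.
In view of \eqref{eq:ode}, this means that
\begin{equation}\label{eq:jack}
q(z)\Bigl(s+\frac{G(z)}{H(z)}+v(z)\Bigr)\in[1,\infty).
\end{equation}
If $q$ is constant, then $\rho=1$ and $v=0$. The imaginary part of \eqref{eq:jack}
then gives $|\Im(as)|\,M\lesssim1$, as required. From now on $q$ is not constant.

\emph{Large values of $s$.} Let $|s|\ge s_0$, where $s_0$ is a large constant. We
prove that $M\lesssim|s|^L$ for some $L$. Since $|\rho G|\lesssim1$, we may assume that
$M$ is so large that $|G(z)/H(z)|\le\varepsilon$.

Suppose that $z\in E_b$. The number $\tau_b(z)$ is purely imaginary. We multiply
\eqref{eq:jack} by $2\tau_b(z)$, take real parts, and use \eqref{eq:local} together
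with $(1+|s|)|\tau_b(z)|\le\varepsilon$. The result is
\[
0=\mu_b-\nu+O(\varepsilon),
\]
with a constant independent of $\varepsilon$ and $s$. If $\varepsilon$ was chosen
small enough, then $\mu_b\ge\nu-1\ge\gamma+1$. So $M\lesssim1$ by
Lemma~\ref{lem:ends}~{\sf a)}.

Otherwise $z\in K_s$, and $\delta(z)\gtrsim1/|s|$. Since $v$ is bounded on $\T$,
\eqref{eq:jack} shows that $q(z)\ne0$ and $|\arg(sq(z))|\lesssim1/|s|$. We apply
\eqref{eq:path} to the path given by Lemma~\ref{lem:escape}. On this path
$|G|\lesssim|s|^\gamma$, and $|H(w)|\lesssim|s|^\nu M$. Therefore
\[
M\lesssim|H(z)|\lesssim|s|^{C+\nu}e^{-c|s|}M+|s|^{C+\gamma}\log|s|.
\]
For $s_0$ large, the first term on the right can be absorbed on the left.

\emph{Bounded values of $s$.} Let $|s|\le s_0$. By \eqref{eq:radius},
$\delta\gtrsim1$ on every segment joining $0$ to a point of $K_s$. If $a=0$, then
$\omega$ is analytic at $0$. We can then use \eqref{eq:path} on these segments, with
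$w=0$ and $H(0)=0$, and we get $M_s\lesssim1$. If $a\ne0$, we first use
\eqref{eq:path} on the circle $|\zeta|=\frac12$, along which $\omega$ increases by
$2\pi ia$. It gives $|1-e^{-2\pi ias}|\,|H|\lesssim1$ on this circle, and
\[
|1-e^{-2\pi ias}|\ge|1-e^{2\pi\Im(as)}|\gtrsim|\Lambda(s)|.
\]
We conclude that $|\Lambda(s)|\,M_s\lesssim1$, using the maximum principle inside the
circle and \eqref{eq:path} along radii outside it.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:estimate}]
We may assume that $\Pi(s)\ne0$. By Lemma~\ref{lem:ends}~{\sf b)} and
Lemma~\ref{lem:core}, $|\Pi(s)|\,\|H\|_Y$ is at most a multiple of a fixed power of
$1+|s|$. The same then holds for $F=G+sH$.
\end{proof}

\subsection{Approximate eigenvectors}

\begin{lemma}\label{lem:cap}
Assume that condition {\sf c)} of Theorem~\ref{thm:main} fails. Then there are
$\sigma\in\T$, $z_0\in\T\setminus B$, $c>0$, a smooth function
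$\chi:\overline\D\setminus B\to[0,1]$ which vanishes near $0$, and a single-valued
branch of $\omega$ near $\supp\chi$, such that
\begin{gather*}
\chi(z_0)=1,\qquad\omega(z_0)=0,\qquad|\nabla\chi|\lesssim1/\delta,\qquad
|\omega|\lesssim\log(2/\delta),\\
\Re(\sigma\omega)\le0\ \text{ on }\supp\chi,\qquad
\Re(\sigma\omega)\le-c\ \text{ on }\supp\nabla\chi.
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:concave} fails at $z_0$. Then $A=z_0q'(z_0)/q(z_0)$ has
positive real part. Choose $\sigma$ with $\sigma q(z_0)>0$, and the branch with
$\omega(z_0)=0$. For small $\xi=x+i\theta$,
\[
\frac{\Re\bigl(\sigma\omega(z_0e^\xi)\bigr)}{|q(z_0)|}
=\Re\Bigl(\xi+\frac A2\xi^2\Bigr)+O(|\xi|^3)
=x-\frac{\Re A}2\theta^2+O\bigl(|x||\xi|+|\xi|^3\bigr).
\]
When $x\le0$ this is at most $-c|\xi|^2$. So we can take for $\chi$ any cut-off
function with small support which equals $1$ near $z_0$.

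Suppose now that $q$ is finite, non-zero and of constant argument on an open arc
$I$ joining two different poles. Let $\xi$ map $\D$ conformally onto the strip
$\{0<\Im\xi<\pi\}$, with $I$ going to the real line. The derivative $\xi'$ is a
rational function with simple poles at the ends of $I$ and no finite zeros.
Hence $d\omega/d\xi=q/(z\xi')$ is analytic and zero free near the closure of $I$. Its
argument is constant on $I$, because $d\omega=iq\,d\theta$ and $d\xi/d\theta$ is real
there. Choose $\sigma$ so that $i\sigma\,d\omega/d\xi<0$ on $I$, fix $z_0\in I$, and let
$\omega(z_0)=0$. Then $\Re(\sigma\omega)=0$ on $I$. If $\theta_1$ is small, the lens
$\{0\le\Im\xi\le\theta_1\}$ does not contain $0$, and in it
\[
\frac{\partial\Re(\sigma\omega)}{\partial\Im\xi}
=\Re\Bigl(i\sigma\frac{d\omega}{d\xi}\Bigr)\le-c.
\]
We take $\chi=\chi_0(\Im\xi)$, where $\chi_0$ is smooth, takes values in $[0,1]$,
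equals $1$ on $[0,\theta_1/2]$ and vanishes on $[\theta_1,\pi]$.
\end{proof}

\begin{proposition}\label{prop:modes}
Assume that condition {\sf c)} of Theorem~\ref{thm:main} fails, and let $N$ be as in
Proposition~\ref{prop:factor}. There are $\sigma\in\T$ and $c,\eta>0$ such that, for
every large $t$, there is an analytic $X_0$-valued function $s\mapsto x_s$ on the
disc $|s-t\sigma|<2\eta$ with
\[
\|x_s-sTx_s\|_X\lesssim te^{-ct},\qquad\|x_s\|_X\gtrsim t^{-N-1}.
\]
\end{proposition}

\begin{proof}
We use the objects in Lemma~\ref{lem:cap}. Fix $0<\gamma_0<\min\{1,\gamma\}$. If $\eta$
is small, then $e^{2\eta|\omega|}\lesssim\delta^{-\gamma_0}$ on $\supp\chi$. Thus, for
$|s-t\sigma|<2\eta$,
\[
|\chi e^{s\omega}|\lesssim\delta^{-\gamma_0},\qquad
|e^{s\omega}\nabla\chi|\lesssim e^{-ct}\delta^{-1-\gamma_0}.
\]
Define
\[
V_s(z)=\frac1\pi\int_\D\Bigl(\frac1{\zeta-z}-\frac1\zeta\Bigr)
e^{s\omega(\zeta)}\,\db\chi(\zeta)\,dA(\zeta),\qquad F_s=\chi e^{s\omega}+V_s.
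\]
The function $V_s$ is continuous on $\overline\D\setminus B$, vanishes at $0$ and
satisfies $\db V_s=-e^{s\omega}\db\chi$ in $\D$. By scaling,
$\int_\C|\zeta-z|^{-1}|\zeta-b|^{-1-\gamma_0}dA(\zeta)=C|z-b|^{-\gamma_0}$, and therefore
$|V_s|\lesssim e^{-ct}\delta^{-\gamma_0}$. It follows that $F_s$ is analytic, $F_s(0)=0$
and $|F_s|\lesssim\delta^{-\gamma_0}$. Since $\gamma_0<\gamma$, we have $F_s\in Y$.
Expanding $e^{s\omega}$ in powers of $s-t\sigma$ and using the same bounds, we see
that $s\mapsto F_s$ is analytic with values in $Y$. For large $t$ we have
$|F_s(z_0)|\ge\frac12$, and so $\|F_s\|_Y\gtrsim1$.

Let $G_s=F_s-sTF_s$. Since
$d(\chi e^{s\omega})-s\chi e^{s\omega}d\omega=e^{s\omega}d\chi$,
\[
G_s(z)=V_s(z)+\int_{[0,z]}\bigl(e^{s\omega}d\chi-sV_s\,d\omega\bigr).
\]
In a fixed neighbourhood of $0$ the function $V_s$ is analytic, so
$|V_s(\zeta)|\lesssim e^{-ct}|\zeta|$ there. Using \eqref{eq:radius} on the rest of the
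segment, we get $|G_s|\lesssim te^{-ct}\delta^{-\gamma_0}$. Hence
$\|G_s\|_Y\lesssim te^{-ct}$.

Put $x_s=TF_s$. Then $x_s-sTx_s=TG_s$, and the first estimate follows from
Proposition~\ref{prop:factor}. The same proposition and the identity
\[
F_s=s^{N+1}T^Nx_s+\sum_{j=0}^Ns^jT^jG_s
\]
give $1\lesssim t^{N+1}\|x_s\|_X+t^{N+1}e^{-ct}$, which implies the second one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Properties {\sf a)} and {\sf b)} are invariant under similarity, so we may replace
$C_g$ by the operator $T$ on $X_0$. By Theorem~\ref{thm:criterion}, {\sf b)} implies
{\sf a)}.

Assume {\sf c)}. Let $x\in X_0$ and $0<|\lambda|\le\|T\|+1$. We apply
Proposition~\ref{prop:estimate} with $s=1/\lambda$ and $F=T^Nx$. Together with
Proposition~\ref{prop:factor}, it gives
\[
|\Pi(1/\lambda)|\,\|T^{N+1}x\|_X\lesssim|\lambda|^{-L-1}\|(\lambda-T)x\|_X.
\]
On the other hand,
$|\lambda|^{N+1}\|x\|_X\le\|T^{N+1}x\|_X+C\|(\lambda-T)x\|_X$. So, for a large integer $k$,
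\[
|\lambda|^{2k}\,|\Pi(1/\lambda)|\,\|x\|_X\lesssim\|(\lambda-T)x\|_X.
\]
If $k$ is large, $|\lambda|^{2k}\Pi(1/\lambda)$ is a non-zero polynomial in $\lambda$ and
$\overline\lambda$ which vanishes at $0$. This proves {\sf b)}.

Finally, assume that {\sf c)} fails, and take $x_s$ from
Proposition~\ref{prop:modes}. Let $\phi\in C^\infty(\C)$ be supported in
$\{|s|\le\eta\}$, with $\phi(0)=1$. For large integers $t$ define
\[
u_t(\lambda)=t^{N+1}\phi(\lambda^{-1}-t\sigma)\,x_{1/\lambda},
\]
extended by zero to $\C$. With $s=1/\lambda$ we have
\[
(\lambda-T)u_t(\lambda)=t^{N+1}\lambda\,\phi(s-t\sigma)\,(x_s-sTx_s).
\]
By Cauchy's estimates and the chain rule, each derivative of this function is
bounded by a multiple of $t^je^{-ct}$, where $j$ depends on the order of the
derivative. Hence $(\lambda-T)u_t\to0$ in $C^\infty(\C,X_0)$. However,
$\|u_t(1/(t\sigma))\|_X\gtrsim1$. By Theorem~\ref{thm:EP}, $T$ is not subscalar.\qed

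\section{Proof of Corollary~\ref{cor:examples}}\label{sec:examples}

{\sf a)} We have $\mathcal C_d=C_g$, where $g'(z)=(d-(d-1)z)/(1-z)$. On $\T$,
\[
\Re\frac{zg''(z)}{g'(z)}=\frac{1-2\Re d}{2\,|d-(d-1)z|^2}.
\]
Since $g'$ has only one pole, condition {\sf c)} of Theorem~\ref{thm:main} holds
exactly when $\Re d\ge\frac12$.

\smallskip
{\sf b)} If $g'$ is constant, then $C_g=0$ or Theorem~\ref{thm:main} applies.
Conversely, let $C_g\ne0$ be subscalar. By the argument principle, the mean value
of $\Re(zg''/g')$ over $\T$ is the number of zeros of $g'$ in $\D$ plus half the
number of its zeros on $\T$. So \eqref{eq:concave} forces $g'$ to be zero free on
$\overline\D$. Then $\Re(zg''/g')$ is a non-positive harmonic function which vanishes
at $0$. It vanishes identically, and $g''=0$.

\smallskip
{\sf c)} For $q(z)=z^k/(1-z^n)$ we have $\Re(zq'/q)=k-n/2$ on $\T$, and $q$ has no
zeros there. Thus a primitive of $q$ satisfies condition {\sf c)} of
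Theorem~\ref{thm:main} if and only if $n>2k$. The case $k=0$ gives the assertion
about $C_g$.

The restriction of $T_g$ to $X_0$ is the operator \eqref{eq:T} with $k=1$.
Restrictions of subscalar operators are subscalar, so $T_g$ is not subscalar when
$n\le2$. If $n\ge3$, the restriction satisfies \eqref{eq:lower} on the disc
$|\lambda|\le\|T_g\|+1$ for some polynomial $P\ne0$. For $f\in X$ we write
$\lambda f=(\lambda-T_g)f+T_gf$ and apply this bound to $T_gf\in X_0$. We obtain
\[
|\lambda P(\lambda,\overline\lambda)|\,\|f\|_X\lesssim\|(\lambda-T_g)f\|_X
\]
on that disc. By Theorem~\ref{thm:criterion}, $T_g$ is subscalar.\qed

\end{document}
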